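\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\centering}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Gsc}{\mathbf{G}_{\rm sc}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{\bf The Brown complex in non-defining characteristic via elements of prime order}
\author{Claude}
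\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rossi proved that, for suitable primes $\ell$, the Brown complex of a finite reductive group over $\FF_q$ is equivariantly homotopy equivalent to the complex of proper $e$-split Levi subgroups, where $e$ is the order of $q$ modulo $\ell$. We give a short proof that uses only textbook facts. First, an averaging argument shows that the connected centraliser of an elementary abelian $\ell$-subgroup is already an $e$-split Levi subgroup. Then, taking centralisers in both directions gives the equivalence together with its homotopy inverse.
\end{abstract}

\section*{Introduction}

The non-trivial $\ell$-subgroups of a finite group $G$ form a poset $\mathcal{S}_\ell^\star(G)$, whose order complex $\Delta(\mathcal{S}_\ell^\star(G))$ is named after Brown \cite{Bro75}. Quillen \cite{Qui78} showed that the elementary abelian subgroups suffice to determine its homotopy type, and that for a group of Lie type in characteristic $\ell$ one recovers the Tits building. In non-defining characteristic, Rossi \cite{Ros23a} found that the role of the building is taken by the $e$-split Levi subgroups of Brou\'e and Malle \cite{BM92}. The purpose of this paper is to give a simpler proof of his theorem.

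Throughout, $\G$ is a connected reductive group over an algebraically closed field $\FF$ of characteristic $p$, and $F$ is the Frobenius endomorphism of an $\FF_q$-structure on $\G$. We also write $F$ for its lift to the simply connected cover $\Gsc$ of $[\G,\G]$. We fix a prime $\ell\neq p$ and let $e$ be the order of $q$ modulo $\ell$. The poset of proper $e$-split Levi subgroups of $(\G,F)$ is denoted by $\mathcal{L}_e^\star(\G,F)$. Two conditions on $\ell$ will be needed.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item\label{H1} The prime $\ell$ is odd and good for $\G$, and $\ell\neq 3$ if $(\G,F)$ has a rational component of type ${}^3\mathbf{D}_4$.
\item\label{H2} The groups $\bZ(\G)^F$ and $\bZ(\Gsc)^F$ have order prime to $\ell$.
\end{enumerate}

\begin{theoA}[Rossi]
\label{thm:A}
If \ref{H1} and \ref{H2} hold, then there is a $\G^F$-homotopy equivalence
\[\Delta\left(\mathcal{S}_\ell^\star(\G^F)\right)\simeq_{\G^F}\Delta\left(\mathcal{L}_e^\star(\G,F)\right).\]
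\end{theoA}

This is \cite[Theorem A]{Ros23a} in full. The hypothesis there is that $\ell\in\pi(\G,F)$ and $\ell\nmid|\bZ(\G)^F|$. It consists of \ref{H1}, \ref{H2}, and two conditions on the component groups of $\bZ(\G)$ and $\bZ(\G^*)$ that we shall not use.

Rossi's proof applies Quillen's fibre theorem to the map
\[A\mapsto \bC_\G\left(\bZ^\circ(\bC_\G^\circ(A))_{\Phi_e}\right)\]
defined on all non-trivial abelian $\ell$-subgroups. It has three main inputs. The first is that $\bC_\G^\circ(A)$ is an $\{e,e\ell,e\ell^2,\dots\}$-split Levi subgroup whose connected centre contains $A$ (see \cite[Proposition 2.1]{CE94} and \cite[Lemma 2.6]{Ros22}). The second is a lemma of Cabanes and Enguehard on centres of Levi subgroups \cite[Lemma 22.3]{CE04}, which ensures that the map takes proper subgroups as values. The third is \cite[Proposition 13.19]{CE04}, which is used to contract the fibres. The same method underlies the later versions for Brauer pairs \cite{Ros23b} and for spetses \cite{RS24}.

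We use none of these three results, nor the fibre argument. The reason is that the factors $\Phi_{e\ell^a}$ with $a>0$ become irrelevant when $A$ has exponent $\ell$.

\begin{theoA}
\label{thm:B}
If \ref{H1} and \ref{H2} hold, then $\bC_\G^\circ(A)$ is an $e$-split Levi subgroup of $(\G,F)$ for every elementary abelian $\ell$-subgroup $A$ of $\G^F$.
\end{theoA}

To prove this, we regard an $F$-fixed element of order $\ell$ as an eigenvector modulo $\ell$, lift it to characteristic zero, and average the lift to obtain a true eigenvector. The argument is the same for all types. Once Theorem \ref{thm:B} is known, the map $A\mapsto\bC_\G^\circ(A)$ is one half of a Galois connection, and Theorem \ref{thm:A} follows in a few lines.

Several of the ideas have precedents. For large primes, where the factors $\Phi_{e\ell^a}$ with $a>0$ do not occur at all, the passage between elementary abelian subgroups and $e$-split Levi subgroups goes back to unpublished work of Brou\'e, Fong and Srinivasan (see \cite[Section 7.2]{Ros22}). Detecting $e$-split Levi subgroups by eigenvectors is the method of \cite{BM92}, which builds on Springer's work \cite{Spr74}. For simple $\G$, Theorem \ref{thm:B} is close to the results on elementary abelian subgroups in \cite[Theorem 4.10.3]{GLS98}. Carlson, Grodal, Mazza and Nakano \cite[Section 3]{CGMN20} transfer those results from $\Gsc$ to $\G$, as we do here, and explain the exception ${}^3\mathbf{D}_4$ by the order of the twist. Our proof is independent of these results.

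Section \ref{sec:Background} lists the standard facts that we quote. We prove Theorem \ref{thm:B} in Section \ref{sec:Centralisers} and deduce Theorem \ref{thm:A} in Section \ref{sec:Homotopy}.

\section{Background material}
\label{sec:Background}

\subsection{Subgroup complexes}

The simplices of the order complex $\Delta(\mathcal{X})$ of a poset $\mathcal{X}$ are the non-empty finite chains in $\mathcal{X}$. Thus both order-preserving and order-reversing maps induce simplicial maps. We write $\mathcal{A}_\ell^\star(G)$ for the poset of non-trivial elementary abelian $\ell$-subgroups of a finite group $G$.

\begin{lem}[{\cite[1.3 and Proposition 2.1]{Qui78}, \cite[Section 1 and Theorem 2]{TW91}}]
\label{lem:Posets}
Let $G$ be a finite group.
\begin{enumerate}
\item If $h$ is an order-preserving equivariant self-map of a $G$-poset $\mathcal{X}$ with $x\leq h(x)$ for all $x\in\mathcal{X}$, then $\Delta(h)$ is $G$-homotopic to the identity.
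\item The inclusion $\Delta(\mathcal{A}_\ell^\star(G))\subseteq\Delta(\mathcal{S}_\ell^\star(G))$ is a $G$-homotopy equivalence.
\end{enumerate}
\end{lem}

\subsection{Generic Sylow theory}
\label{sec:Tori}

We need only the basic definitions of this theory (see \cite{BM92} or \cite[Sections 22 and 25]{MT11}). Let $\bT$ be an $F$-stable torus with character group $X$, written additively. There is an automorphism $\phi$ of $X$ of finite order such that $\chi\circ F=q\phi(\chi)$ for all $\chi\in X$, and $|\bT^F|$ is the value at $q$ of the characteristic polynomial of $\phi$. One calls $\bT$ a \textit{$\Phi_e$-torus} if this polynomial is a power of the cyclotomic polynomial $\Phi_e$, or equivalently if $\Phi_e(\phi)=0$. An \textit{$e$-split Levi subgroup} is the centraliser of a $\Phi_e$-torus of $\G$. Our choice of $e$ gives $\ell\mid\Phi_e(q)$ and $\ell\nmid e$.

A surjection of tori induces an injection of character groups. Hence the image of a $\Phi_e$-torus under a homomorphism of algebraic groups commuting with $F$ is a $\Phi_e$-torus. In particular, so is a product of commuting $\Phi_e$-tori.

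If $\bT$ is a maximal torus of $\G$, then $\phi$ permutes the roots. Let $\Sigma_1$ be an irreducible component of the root system, and let $m$ be the length of its $\phi$-orbit. The order $\delta$ of $\phi^m|_{\Sigma_1}$ modulo the Weyl group $W(\Sigma_1)$ is the order of a symmetry of a connected Dynkin diagram. So $\delta\leq 3$, and $\delta=3$ means that the corresponding rational component has type ${}^3\mathbf{D}_4$. Therefore \ref{H1} implies $\ell\nmid\delta$.

\subsection{Reductive groups}

Recall that maximal tori of $\G$ are self-centralising, that centralisers of tori are connected, and that every semisimple element of $\G^F$ lies in an $F$-stable maximal torus. We also use the following classical facts. For (i) and for Steinberg's theorem (ii) see \cite[II.3.9 and II.4.1]{SS70}. Part (iii) is one of the equivalent definitions of a good prime \cite[I.4]{SS70}, and (iv) is due to Lang \cite[Proposition 16.8]{Bor91}.

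\begin{lem}
\label{lem:Classical}
Let $\bT$ be a maximal torus of $\G$.
\begin{enumerate}
\item For $D\leq\bT$, the group $\bC_\G^\circ(D)$ is generated by $\bT$ and the root subgroups of those roots that are trivial on $D$.
\item If $\G$ is semisimple and simply connected and $x\in\bT$, then $\bC_\G(x)$ is connected, and the stabiliser of $x$ in the Weyl group is generated by the reflections in the roots $\beta$ with $\beta(x)=1$.
\item If $\ell$ is good for a root system $\Sigma$, then $\ZZ\Sigma/\ZZ\Psi$ has no $\ell$-torsion for any closed subsystem $\Psi$ of $\Sigma$.
\item Connected linear algebraic groups related by an isogeny defined over $\FF_q$ have the same number of $\FF_q$-points.
\end{enumerate}
\end{lem}

\section{Centralisers of elementary abelian \texorpdfstring{$\ell$}{l}-subgroups}
\label{sec:Centralisers}

\subsection{Elements of order \texorpdfstring{$\ell$}{l}}

We begin with a single element of a simply connected group. No condition on the centre is needed at this stage.

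\begin{prop}
\label{prop:Element}
Suppose that $\G$ is semisimple and simply connected and that \ref{H1} holds. If $x\in\G^F$ and $x^\ell=1$, then $\bC_\G(x)=\bC_\G(\bS)$ for some $\Phi_e$-torus $\bS$ of $\G$.
\end{prop}

\begin{proof}
Choose an $F$-stable maximal torus $\bT$ containing $x$. Let $X$ and $\phi$ be as in Section \ref{sec:Tori} and let $\Sigma\subseteq X$ be the root system. Fix $\omega\in\FF^\times$ of order $\ell$ and define a homomorphism $c:X\to\FF_\ell$ by $\chi(x)=\omega^{c(\chi)}$. The equality $F(x)=x$ becomes
\begin{equation}
\label{eq:Eigenvector}
c\circ\phi=q^{-1}c.
\end{equation}
Hence the closed subsystem $\Psi:=\Sigma\cap\ker c$ is $\phi$-stable. Set
\[N:=\ZZ\Psi+\Phi_e(\phi)X\qquad\text{and}\qquad \bS:=\Big(\bigcap_{\chi\in N}\ker\chi\Big)^\circ.\]
The torus $\bS$ is $F$-stable and its character group is $X/N$ modulo torsion. So $\bS$ is a $\Phi_e$-torus on which the roots in $\Psi$ are trivial. By Lemma \ref{lem:Classical} (i) and (ii), it remains to show that a root $\alpha\notin\Psi$ is non-trivial on $\bS$. For this it suffices to find a homomorphism $\mu:X\to\mathbb{C}$ with $\mu(N)=0$ and $\mu(\alpha)\neq 0$.

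Let $\Sigma_1$ be the irreducible component containing $\alpha$, take $m$ and $\delta$ as in Section \ref{sec:Tori}, and put $n:=e\delta$. Then $\ell\nmid n$. As $\G$ is simply connected, we have $X=X_1\oplus X'$, where $X_1$ and $X'$ are the weight lattices of $\Sigma_1$ and $\Sigma\setminus\Sigma_1$. Both summands are $\phi^m$-stable.

First, we lift $c$. By Lemma \ref{lem:Classical} (iii), the restriction of $c$ to $\ZZ\Sigma_1$ factors through the largest torsion-free quotient of $\ZZ\Sigma_1/\ZZ(\Psi\cap\Sigma_1)$. This quotient is free, so the restriction lifts to a homomorphism $\lambda:\ZZ\Sigma_1\to\ZZ$ that vanishes on $\Psi\cap\Sigma_1$. Extend it to a homomorphism $\lambda:X\to\mathbb{Q}$ with $\lambda(X')=0$. Then $\lambda(\Psi)=0$.

Next, we show that $\lambda\circ\phi^{mn}=\lambda$. Since $\delta\mid n$, there is an element $w\in W(\Sigma_1)$ that agrees with $\phi^{mn}$ on $X_1$. Since $e\mid n$, equation \eqref{eq:Eigenvector} gives $c\circ\phi^{mn}=c$. As $w$ is the identity on $X'$, we get $c\circ w=c$, that is, $w$ fixes $x$. By Lemma \ref{lem:Classical} (ii), $w$ is a product of reflections in roots of $\Psi$, and these preserve $\lambda$ because $\lambda(\Psi)=0$. Thus $\lambda\circ\phi^{mn}$ and $\lambda$ agree on $X_1$, while both vanish on $X'$.

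Finally, we average. Let $\zeta\in\mathbb{C}$ be a primitive $e$-th root of unity and define
\[\mu:=\sum_{i=0}^{mn-1}\zeta^i\,(\lambda\circ\phi^i).\]
The previous paragraph gives $\mu\circ\phi=\zeta^{-1}\mu$, so $\mu$ vanishes on $\Phi_e(\phi)X$. It also vanishes on the $\phi$-stable set $\Psi$, and hence on $N$. The root $\phi^i(\alpha)$ lies in $\Sigma_1$ if $m\mid i$ and in $X'$ otherwise. Therefore
\[\mu(\alpha)=\sum_{j=0}^{n-1}\zeta^{mj}\lambda\left(\phi^{mj}(\alpha)\right)\in\ZZ[\zeta].\]
As $\ell\mid\Phi_e(q)$, there is a ring homomorphism $\ZZ[\zeta]\to\FF_\ell$ with $\zeta\mapsto q$. By \eqref{eq:Eigenvector}, it sends each summand to $c(\alpha)$, and so it sends $\mu(\alpha)$ to $nc(\alpha)\neq 0$. Hence $\mu(\alpha)\neq 0$.
\end{proof}

\subsection{From elements to subgroups}

The tori attached to commuting elements commute with each other, and this yields Theorem \ref{thm:B}.

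\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\pi:\Gsc\to[\G,\G]$ be the covering map, whose kernel is central. Applying Lemma \ref{lem:Classical} (iv) to the isogeny $\Gsc\times\bZ^\circ(\G)\to\G$ gives $|\G^F|=|\Gsc^F|\,|\bZ^\circ(\G)^F|$. By \ref{H2}, it follows that $\pi$ maps a Sylow $\ell$-subgroup of $\Gsc^F$ isomorphically onto one of $\G^F$. After conjugating in $\G^F$, we may thus assume that $A=\pi(B)$ for an elementary abelian $\ell$-subgroup $B$ of $\Gsc^F$.

For each $x\in B$, Proposition \ref{prop:Element} gives a $\Phi_e$-torus $\bS_x$ with $\bC_{\Gsc}(\bS_x)=\bC_{\Gsc}(x)$. Any $y\in B$ centralises $x$, hence centralises $\bS_x$, and so
\[\bS_x\leq\bC_{\Gsc}(y)=\bC_{\Gsc}(\bS_y).\]
The product $\bS$ of the tori $\bS_x$ is therefore a $\Phi_e$-torus, and $\bC_{\Gsc}(\bS)=\bC_{\Gsc}(B)$.

A maximal torus $\bT$ of $\Gsc$ containing $\bS$ centralises $B$, and hence contains $B$. As $B$ and $\bS$ centralise the same root subgroups, the same roots are trivial on them. Now $\pi$ identifies the roots of $\Gsc$ relative to $\bT$ with those of $\G$ relative to $\pi(\bT)\bZ^\circ(\G)$. So Lemma \ref{lem:Classical} (i) shows that $\bC_\G^\circ(A)$ is the centraliser of the $\Phi_e$-torus $\pi(\bS)$.
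\end{proof}

\begin{rmk}
Theorem \ref{thm:B} fails for abelian $\ell$-subgroups of larger exponent. Take $\G^F={\rm SL}_{\ell+1}(q)$ with $\ell$ odd and $\ell\mid q-1$, so that $e=1$ and \ref{H1} and \ref{H2} hold. Embed $\FF_{q^\ell}^\times\leq{\rm GL}_\ell(q)\leq\G^F$. A generator of the Sylow $\ell$-subgroup of $\FF_{q^\ell}^\times$ lies outside $\FF_q$, so it has $\ell+1$ distinct eigenvalues. Its centraliser is a maximal torus of order $\Phi_1(q)\Phi_\ell(q)$. This is not a $1$-split Levi subgroup, because its largest $\Phi_1$-subtorus has centraliser ${\rm GL}_\ell$.
\end{rmk}

\section{The homotopy equivalence}
\label{sec:Homotopy}

We can now write down the equivalence and its homotopy inverse.

\begin{proof}[Proof of Theorem \ref{thm:A}]
An $e$-split Levi subgroup $\bL$ is connected and contains a maximal torus of $\G$, so $\bC_\G(\bL)$ is abelian. Consider the maps
\begin{align*}
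f&:\mathcal{A}_\ell^\star(\G^F)\to\mathcal{L}_e^\star(\G,F), & f(A)&:=\bC_\G^\circ(A),\\
g&:\mathcal{L}_e^\star(\G,F)\to\mathcal{A}_\ell^\star(\G^F), & g(\bL)&:=\{z\in\bC_\G(\bL)^F\mid z^\ell=1\}.
\end{align*}
The subgroup $f(A)$ is $e$-split by Theorem \ref{thm:B}, and it is proper because $\ell\nmid|\bZ(\G)^F|$. If $\bL=\bC_\G(\bS)$ is proper, where $\bS$ is a $\Phi_e$-torus, then $\bS\neq 1$. So $|\bS^F|$ is divisible by $\Phi_e(q)$ and hence by $\ell$. Since $\bS\leq\bC_\G(\bL)$, we get $g(\bL)\neq 1$. Thus both maps are well defined.

By their definition, $f$ and $g$ are $\G^F$-equivariant, reverse inclusions, and satisfy
\[A\leq g(f(A))\qquad\text{and}\qquad\bL\leq f(g(\bL)).\]
By Lemma \ref{lem:Posets} (i), the maps $\Delta(f)$ and $\Delta(g)$ are mutually inverse $\G^F$-homotopy equivalences. Lemma \ref{lem:Posets} (ii) completes the proof.
\end{proof}

\end{document}
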